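# Giant diffusion near critical transient chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** An open chain of chaotic maps has two diffusion coefficients: $D$ for trajectories that never escape, and $\hat D$ for the quasistationary state. We determine both, uniformly along all paths, when the escape rate $\kappa$ and the distance from the critical borderline tend to zero together. It is known that $D$ vanishes at the borderline. We prove that it first passes through a maximum which diverges as the escape window closes. For the piecewise parabolic map the maximum is asymptotic to $1/(108\kappa^2)$, while $\hat D$ is only $\ln(1/\kappa)$ there. We also obtain the second escape rate and the jumps of both coefficients for narrow windows, and the finite-time law by which the jump of $D$ forms. For the parabolic map the jump of $\hat D$ changes sign as the window widens.

## I. Introduction

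Transport is often observed in samples that leak, and one expects a small leak to have a small effect. Chains of one-dimensional maps [1] allow this expectation to be tested for deterministic diffusion. Kaufmann, Lustfeld, Németh and Szépfalusy [2] pointed out that a leaking chain has two diffusion coefficients. The coefficient $D$ belongs to the repeller, and $\hat D$ to the conditionally invariant measure [3]. They found numerically, for one window width, that the two differ. They also found that both jump at the critical borderline [4], where the Liapunov exponent of a fixed point equals the escape rate. They attributed the jumps to a second conditionally invariant measure.

Later work found a continuum of such measures and showed that the critical natural measure sits on the fixed point [5]. The picture was extended to baker maps, where again $D\to0$ on approaching the borderline [6]. Spectra and correlations of the closed maps near intermittency were studied in [7]. Conditional limit theorems are available for a fixed open system with a spectral gap [8], and for a neutral fixed point with a fixed hole [9]. To our knowledge, none of these works gives the parameter dependence of $D$ and $\hat D$ in the joint limit of a narrow window and a nearly critical map. The spectral gap closes in that limit, which is the main subject of this paper.

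The reduced map $f$ on $[0,1]$ has the inverse branches $g$ and $1-g$, where

$$
g(x)=\lambda\int_0^x p,\qquad p=1-q,\qquad q=b+d\,q_*,\qquad b=\frac{1-d}{2}. \tag{1}
$$

Here $\lambda=e^{-\kappa}<1$ and $0\le d\le1$. The fixed profile $q_*$ is nondecreasing and satisfies

$$
q_*(x)+q_*(1-x)=1,\qquad q_*(x)=x^\gamma r(x),
$$

with $\gamma\ge1$ and $r$ positive and $C^1$ on $[0,1]$. We put $c=r(0)$. A particle in $[0,\lambda/2]$ moves one box to the left ($\Delta=-1$), a particle in $[1-\lambda/2,1]$ moves one box to the right ($\Delta=1$), and all others escape. In the notation of [2], $R=1/\lambda$ and $1+v'=2p$. The piecewise parabolic map used there is $q_*(x)=x$.

The Frobenius–Perron operator is

$$
\mathcal L\phi(x)=\lambda p(x)\,[\phi(gx)+\phi(1-gx)].
$$

Thus $P=2p$ is a conditionally invariant density with escape rate $\kappa$. The fixed point $0$ has Liapunov exponent

$$
\chi=\kappa+\beta,\qquad \beta=-\ln(1-b).
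$$

The borderline is $d=1$, or $\beta=0$.

Let $\tau$ be the number of steps a particle makes, $U_t=\{\tau\ge t\}$, and $S_t$ the shift after $t$ steps. Initial densities $\phi$ are assumed Lipschitz and not identically zero on the repeller. We call $\phi$ *interior* if $\phi(x)/[x(1-x)]^\gamma$ is also Lipschitz. Following [2], define

$$
D_t=\frac{\operatorname{Var}(S_t\mid U_t)}{2t},\qquad D=\lim_{t\to\infty}D_t,\qquad
\hat D=\frac{\langle (S_\tau-\bar\Delta\tau)^2\rangle}{2\langle\tau\rangle}.
$$

The variance refers to $\phi$. The brackets refer to the conditionally invariant density reached from $\phi$, and $\bar\Delta=\langle S_\tau\rangle/\langle\tau\rangle$. For $d<1$ this density is $P$. At $d=1$ we write $P^A=P$, and interior densities lead to another density $P^B$ with escape rate $\kappa_B$. As we show below, $(D,\hat D)$ then jumps from $(0,\hat D^A)$ to $(D^B,\hat D^B)$.

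The results involve the quantities

$$
\nu=2\int_0^{1/2}q_*,\quad u=2\nu,\quad \xi=\Big(\frac{(1+\gamma)\chi}{c}\Big)^{1/\gamma},\quad a=2\chi\xi,\quad D_0=\frac{u^2a}{\chi^2},
$$

and the functions

$$
E(t)=(1-e^{-\gamma t})^{-1-1/\gamma}-1,\qquad
\Phi(z)=\begin{cases}\int_0^\infty t\,e^{-zt}E(t)\,dt,&\gamma>1,\\ \ln(1/\chi),&\gamma=1.\end{cases}
$$

The sign $\sim$ means that the ratio of the two sides tends to 1.

**Result 1 (uniform law).** As $\chi\to0$ along any path with $\kappa>0$ and $\beta>0$,

$$
D\sim D_0\,\frac{\Phi(\beta/\chi)+(\chi/\beta)^2}{(1+a/\beta)^3},\qquad \hat D\sim D_0\,[\Phi(1)+1]. \tag{2}
$$

The second formula also holds for $\hat D^A$ at $\beta=0$. Let $a_0$ be the value of $a$ at $\chi=\kappa$. Then, as $\kappa\to0$,

$$
\sup_{0\le d<1}D\sim\frac{4u^2}{27a_0}, \tag{3}
$$

and this value is reached asymptotically exactly when $\beta\sim a_0/2$.

**Result 2 (size of the jumps).** At $d=1$, as $\kappa\to0$,

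$$
\kappa_B-\kappa\sim a,\qquad D^B\sim D_0\Phi(0),\qquad \hat D^B-\hat D^A\sim-D_0. \tag{4}
$$

**Result 3 (formation of the jump).** Fix $\kappa>0$ and an interior $\phi$. There are constants $A_0,u_B>0$ such that, as $b\to0$ and $t\to\infty$ with $t=O(\ln(1/b))$,

$$
D_t=\alpha_tD^B+\tfrac12u_B^2\,\alpha_t(1-\alpha_t)\,t\,[1+o(1)]+o(1),\qquad
\alpha_t=\frac1{1+A_0b\,e^{(\kappa_B-\kappa)t}}. \tag{5}
$$

**Result 4 (parabolic map, all windows).** For each $R>1$, the equality $D=\hat D$ holds for only finitely many $d\in[0,1)$. The jump $\hat D^B-\hat D^A$ tends to $-1$ as $R\to1$ and to $4/9$ as $R\to\infty$. It vanishes on a nonempty finite set of values of $R$.

For the parabolic map $u=1/2$, $a=4\chi^2$ and $D_0=1$, so Eq. (2) becomes

$$
D\sim\frac{\ln(1/\chi)+(\chi/\beta)^2}{(1+4\chi^2/\beta)^3},\qquad \hat D\sim\ln\frac1\chi .
$$

The maximum $1/(108\kappa^2)$ lies at $1-d\sim4\kappa^2$.

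Section II derives Result 1. Section III treats the critical state and derives Results 2–4. Section IV interprets them.

## II. The diffusion coefficients near the borderline

*Backward trajectories.* We read surviving trajectories backwards, as in the theory of $g$-measures [10]. Consider the Markov chain $X_k$ that moves from $x$ to $gx$ with probability $p(gx)$, and to $1-gx$ with probability $q(gx)=p(1-gx)$. We call the second move a *flip*, and write $I_k$ for the indicator of a flip at step $k$. The symbol $\mathbb E$ refers to $X_0$ with density $P$, and $\mathbb E_x$ to $X_0=x$.

A path has probability $\prod_{k=1}^tp(X_k)$ and Jacobian $|dX_t/dX_0|=\lambda^t\prod_{k=0}^{t-1}p(X_k)$. Hence $(X_t,\dots,X_0)$ has the law of a trajectory of $f$ started from $P$ and conditioned on $U_t$. Flips correspond to steps to the right. If $N_t$ is their number, then $S_t=2N_t-t$. For a general $\phi$ the same change of variables gives

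$$
Z_t(s):=\lambda^{-t}\int_{U_t}e^{sN_t}\phi=\int_0^1P\,Q_s^{t-1}\psi_s, \tag{6}
$$

where

$$
Q_sh(x)=p(gx)h(gx)+e^sq(gx)h(1-gx),\qquad \psi_s(x)=\tfrac12[\phi(gx)+e^s\phi(1-gx)].
$$

We use the Ruelle–Perron–Frobenius theorem in the following form [11]. Here $\|\cdot\|$ is the Lipschitz norm.

> **(RPF)** Let $Th=\sum_n\omega_n\,h\circ\sigma_n$, where the $\sigma_n$ map a closed subinterval of $[0,1]$ into itself. Suppose $\operatorname{Lip}\sigma_n\le\vartheta<1$, $\omega_n>0$, $\operatorname{Lip}\ln\omega_n\le L$ and $\sum_n\sup\omega_n<\infty$. Then there are $\theta>0$, a function $H>0$ and a probability measure $\mu$ with $TH=\theta H$, $\mu T=\theta\mu$, $\mu(H)=1$, $\operatorname{Lip}\ln H\le C$ and
> $$\|\theta^{-k}T^kh-\mu(h)H\|\le C\eta^k\|h\|.$$
> The constants $C$ and $\eta<1$ depend only on $L$ and $\vartheta$. For finitely many maps, the support of $\mu$ is their attractor.

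The constants are uniform because $T$ maps the cone $\operatorname{Lip}\ln h\le2L/(1-\vartheta)$ into the cone $\operatorname{Lip}\ln h\le(1+\vartheta)L/(1-\vartheta)$, which has finite projective diameter in the first.

For $d<1$, RPF applies to $Q_s$. Let $\Lambda(s)$ be its leading eigenvalue, so that $\Lambda(0)=1$. Analytic perturbation theory [12] gives $Z_t(s)=\Lambda(s)^t[B(s)+O(\eta^t)]$ for small complex $s$, with some $\eta<1$ and $B(0)>0$. Cauchy's estimates then yield

$$
D=2(\ln\Lambda)''(0).
$$

The constants in this application of RPF deteriorate as $\chi\to0$. We avoid this by observing the chain only at flips, which is the inducing method for intermittent maps [13].

*From one flip to the next.* Every flip lands in $J=[1/2,1]$. Starting from $x$, the probabilities of no flip in $n$ steps, and of a first flip at step $n$, are

$$
W_n(x)=\prod_{k=1}^np(g^kx),\qquad w_n(x)=W_{n-1}(x)\,q(g^nx).
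$$

The chain rule gives

$$
PW_n=2\lambda^{-n-1}(g^{n+1})'. \tag{7}
$$

Uniformly in $n$, $d\in[0,1]$ and $\kappa\ge0$, we have

$$
|(\ln W_n)'|\le C,\qquad |(\ln w_n)'|\le C\qquad\text{on }[1/4,1]. \tag{8}
$$

Indeed, $g^k$ is concave, so $(g^k)'(x)\le(g^kx-g^{k+1}x)/(x-gx)$. The denominator is at least $\int_0^{1/4}q_*$, and the numerators telescope. Since $p(g^kx)\ge1/2$ and $p'$ is bounded, the first bound follows. The second then follows from $(g^n)'(x)\le g^n(x)/x$ and $yq'(y)\le Cq(y)$.

Define

$$
T_\zeta h(x)=\sum_{n\ge1}e^{\zeta n}w_n(x)\,h(1-g^nx).
$$

This uses $h$ only on $J$, but makes sense for every $x\in[0,1]$. The sum converges for $\zeta<\beta$ if $d<1$, and for $\zeta<\gamma\kappa$ if $d=1$. On $J$ we have $(g^n)'\le1/2$. By (8), RPF applies to $T_\zeta$ on $J$ *with constants independent of $\kappa$, $d$ and $\zeta$*. Denote the leading eigenvalue by $e^{\Theta(\zeta)}$.

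Suppose that $Q_sh=e^{-\zeta}h$, with $h$ positive on $J$ and $e^{\zeta n}W_n\,h\circ g^n\to0$. Iterating the eigenvalue equation up to the first flip gives

$$
h=e^sT_\zeta h,\qquad\text{hence}\qquad \Theta(\zeta)=-s. \tag{9}
$$

For $d<1$ and small real $s$, this applies with $\zeta=-\ln\Lambda(s)$, because $W_n\le e^{-\beta n}$. Differentiating twice gives $(\ln\Lambda)''=\Theta''/\Theta'^3$.

At the point where $\Theta=0$, put $m_j=\mu(\partial_\zeta^jT\,H)$. Perturbation theory gives

$$
\Theta'=m_1,\qquad \Theta''=m_2-m_1^2+2\mu(\partial_\zeta T\,\mathcal R\,\partial_\zeta T\,H),
$$

where $\mathcal Rh=\sum_{k\ge0}T^k(h-\mu(h)H)$. RPF gives $\|\mathcal R\|\le C$, and (8) gives $\|\partial_\zeta T\|\le Cm_1$. Therefore, uniformly in the parameters,

$$
D=\frac{2m_2}{m_1^3}+O\Big(\frac1{m_1}\Big). \tag{10}
$$

For $d<1$ we have $\zeta=0$ and $H=1$, so

$$
m_1=\sum_{n\ge0}\mu(W_n),\qquad m_2=\sum_{n\ge0}(2n+1)\mu(W_n). \tag{11}
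$$

*The measure $\mu$.* Put $y_n=g^n(1)$ and $\ell_n=2(y_{n+1}-y_{n+2})$. Suppose that $\chi\to0$ and $\zeta\to0$ in such a way that $T_\zeta1\to1$ uniformly on $J$. We claim that

$$
\nu\,\mu(F)\sim\int_{y_1}^1PF, \tag{12}
$$

uniformly over positive $F$ with $\operatorname{Lip}\ln F\le C$ on $[1/4,1]$.

To see this, mark the closed critical map ($\chi=\zeta=0$) with a star. For this map $y_n^*\to0$. By (7) and (8), $W_n^*\to0$ uniformly on $J$, so $T_*1=1$. By (7),

$$
\int_JP_*w_n^*\,h(1-g_*^nx)\,dx=\int_{1-g_*^n(J)}P_*h .
$$

The intervals on the right tile $[1/2,1)$. Hence $\mu_*=P_*\,dx/\nu$ is stationary for $T_*$, and by RPF it is the only stationary probability.

Each term of $T_\zeta$ converges to the corresponding term of $T_*$, and the total weights converge as well. Thus $T_\zeta h\to T_*h$ uniformly for continuous $h$, and every weak limit of $\mu$ equals $\mu_*$. The functions $F/F(1)$ form a compact family bounded away from zero, and $y_1\to1/2$. This proves (12). In particular, by (7),

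$$
\nu\,\mu(W_n)\sim e^{\kappa n}\ell_n\qquad\text{uniformly in }n\ge0. \tag{13}
$$

*Long runs without a flip.* Write $\simeq$ when a ratio tends to 1 as $n\to\infty$ and $\chi\to0$ jointly. We have $y_n\le y_n^*\to0$, and

$$
g(y)=e^{-\chi}y\Big[1-\frac{c+O(y+b)}{1+\gamma}\,y^\gamma\Big].
$$

Consequently

$$
y_{n+1}^{-\gamma}=e^{\gamma\chi}\Big[y_n^{-\gamma}+\frac{\gamma c}{1+\gamma}+\epsilon_n\Big],
$$

where $\epsilon_n$ is bounded and tends to zero in the joint limit. We solve this linear recursion. Since $\sum_{k<n}e^{-\gamma\chi k}\to\infty$, the initial value and the $\epsilon_k$ do not affect the leading term. Using also $y_n-y_{n+1}\simeq y_n[\chi+cy_n^\gamma/(1+\gamma)]$, we obtain

$$
y_n\simeq\xi\,(e^{\gamma\chi n}-1)^{-1/\gamma},\qquad \ell_n\simeq a\,e^{-\chi n}[1+E(\chi n)]. \tag{14}
$$

The function $E$ decays exponentially, and $E(t)\sim(\gamma t)^{-1-1/\gamma}$ as $t\to0$. Comparison with an integral gives

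$$
\sum_{n\ge1}n\,e^{-z\chi n}E(\chi n)\sim\chi^{-2}\Phi(z)
$$

uniformly for $z\in[0,1]$. Moreover $a\chi^{-2}\Phi(z)\to\infty$, so any fixed number of initial terms is negligible in the two sums

$$
\sum_n n\,e^{\kappa n}\ell_n\sim\frac a{\chi^2}\Big[\Phi\Big(\frac\beta\chi\Big)+\frac{\chi^2}{\beta^2}\Big],\qquad
\sum_n n\,\ell_n\sim\frac a{\chi^2}[\Phi(1)+1]. \tag{15}
$$

We also have

$$
\sum_ne^{\kappa n}\ell_n\sim1+a/\beta. \tag{16}
$$

To prove this, split the sum at a large fixed $N$. The terms with $n<N$ tend to $1-2y^*_{N+1}$. In the remainder use (14). The term 1 in the bracket gives asymptotically $a/\beta$. The term $E$ gives $O(N^{-1/\gamma})$, since $aE(\chi n)\le Cn^{-1-1/\gamma}$. Now let $N\to\infty$.

*The coefficient $D$.* Equations (11), (13), (15) and (16) give

$$
m_1\sim\frac{1+a/\beta}{\nu},\qquad m_2\sim\frac{2a}{\nu\chi^2}\Big[\Phi\Big(\frac\beta\chi\Big)+\frac{\chi^2}{\beta^2}\Big].
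$$

Here $m_2\to\infty$, and $m_2$ is at least of order $a/\beta^2$, which is much larger than $(a/\beta)^2$. Thus $m_2/m_1^2\to\infty$, and the error in (10) is negligible. This proves the first formula in (2).

For $d$ bounded away from 1, Eqs. (10) and (11) bound $D$ uniformly in $\kappa$. To find the supremum we may therefore use (2). Its term containing $\Phi$ is $O(\chi^{1/\gamma-1}\ln(1/\chi))=o(1/a_0)$. The other term is

$$
\frac{u^2a\beta}{(a+\beta)^3}\le\frac{4u^2}{27a}\le\frac{4u^2}{27a_0}.
$$

Asymptotic equality holds exactly when $\beta\sim a_0/2$. This proves (3).

*The coefficient $\hat D$.* Let $\tilde P$ be a conditionally invariant probability density with eigenvalue $\tilde\lambda$. Then $\langle\tau\rangle=\tilde\lambda/(1-\tilde\lambda)$ and $\bar\Delta=\tilde\lambda^{-1}\int_{U_1}\Delta\tilde P$. Put

$$
\mathcal C(n)=\tilde\lambda^{-n-1}\int_{U_{n+1}}(\Delta-\bar\Delta)(\Delta\circ f^n-\bar\Delta)\tilde P,\qquad |\mathcal C(n)|\le4.
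$$

In the expansion of $\langle(S_\tau-\bar\Delta\tau)^2\rangle$, the pair of steps $(j,j+n)$ contributes $\tilde\lambda^{j+n+1}\mathcal C(n)$. Hence

$$
\hat D=\tfrac12\mathcal C(0)+\sum_{n\ge1}\tilde\lambda^n\mathcal C(n). \tag{17}
$$

This is the correlation formula of [2], with the overall factor $1/2$ that the definition of $\hat D$ requires.

Now take $\tilde P=P$, allowing $d=1$, and put $\hat\nu=\mathbb EI_1$. Then $\hat\nu\to\nu$. In terms of the backward chain, $\mathcal C(n)=4\mathbb E[(I_1-\hat\nu)I_{n+1}]$. Therefore

$$
\hat D=4\,\mathbb E[(I_1-\hat\nu)G(X_1)]+O(1),\qquad G(x)=\sum_{n\ge1}\lambda^n\mathbb E_xI_n. \tag{18}
$$

Write $T=T_{-\kappa}$. The Markov property at the first flip gives $G=T(1+G)$ on $[0,1]$. Also

$$
T1=1-(1-\lambda)M,\qquad M=\sum_{n\ge0}\lambda^nW_n .
$$

By (7), $\int_{y_1}^1PM=1$. By (8), $M$ then has bounded Lipschitz norm on $[1/4,1]$. Thus (12) applies and gives $\mu(M)\to1/\nu$.

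Set $\Gamma=1/[(1-\lambda)\mu(M)]$. On $J$,

$$
(1-T)(1+G-\Gamma)=1-M/\mu(M).
$$

The right side has bounded norm and zero $\mu$-mean, and the leading eigenvalue of $T$ is less than 1. RPF gives $1+G=\Gamma+O(1)$ on $J$. Substituting into $G=T(1+G)$, we find on all of $[0,1]$

$$
G=\Gamma-M/\mu(M)+O(1).
$$

The constant $\Gamma$ drops out of (18). The product $I_1M(X_1)$ is bounded, because flips land in $J$. Finally, $X_1$ has density $P/\lambda$ on $U_1$, so (7) gives

$$
\mathbb EM(X_1)=2\lambda^{-2}\sum_{n\ge1}y_n+O(1)=\lambda^{-2}\sum_nn\,\ell_n+O(1).
$$

Hence $\hat D\sim4\nu^2\sum_nn\ell_n$. With (15), this completes the proof of Result 1.

## III. Diffusion in the critical state

We first identify the limits $d\to1$ at fixed $\kappa$. Since $g^kx\le\lambda^k/2$, the product $e^{\beta n}W_n$ lies between two positive constants. Then $m_j$ is of order $\beta^{-j}$, and (10) gives $D=O(\beta)$. By dominated convergence in (17), $\hat D\to\hat D^A$. This limit is positive, because $S_\tau$ takes both values $\pm1$ on $\{\tau=1\}$.

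*The second measure.* Let $d=1$. Then $Q_s(x^\gamma k)=x^\gamma\tilde Q_sk$, where

$$
\tilde Q_sk(x)=\Big(\frac{gx}{x}\Big)^\gamma\Big[p(gx)\,k(gx)+e^sr(gx)(1-gx)^\gamma k(1-gx)\Big]. \tag{19}
$$

Both weights are positive and Lipschitz, so RPF applies. Let $\rho=e^{-\delta}$ and $\tilde H$ be the leading eigenvalue and eigenfunction at $s=0$, and put $h_B=x^\gamma\tilde H$.

For interior $\phi$, the function $x^{-\gamma}\psi_s$ is Lipschitz. The normalized iterates of $\phi$ therefore converge to

$$
P^B\propto Ph_B,\qquad\text{with}\qquad \kappa_B=\kappa+\delta .
$$

As in Sec. II, $Z_t(0)\sim B_0\rho^t$ with $B_0>0$. The conditional mean of $S_t$ has the form $(u_B-1)t+O(1)$, and its variance is $2D^Bt+O(1)$. The asymptotic variance in a Gibbs state vanishes only if the observable has the same mean on all periodic orbits [14]. Since $\Delta$ differs at the two fixed points, $D^B>0$.

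We have

$$
0<\delta<\gamma\kappa .
$$

The upper bound, found in [5], follows by evaluating (19) at $x=0$. For the lower bound, $W_\infty=\lim W_n$ is bounded away from zero, and

$$
\rho^nh_B\le(1-W_n)\sup h_B+h_B\circ g^n .
$$

For large $n$ this forces $\rho^n<1$.

Since $h_B\circ g^n=O(e^{-\gamma\kappa n})$, Eq. (9) applies, and the same holds for the eigenfunctions at small real $s$. In particular $h_B=T_\delta h_B$. Equation (10) thus holds for $D^B$, with $m_j$ evaluated at $\zeta=\delta$, and $u_B=2/m_1>0$.

*Narrow windows.* Let $\kappa=\chi\to0$. The Koenigs function $K=\lim\lambda^{-n}g^n$, also used in [5], satisfies by (7) and (14)

$$
2K'=PW_\infty,\qquad K\circ g=\lambda K,\qquad K(1)\sim\xi .
$$

Hence

$$
\int_{y_1}^1PW_\infty=2(1-\lambda)K(1)\sim a. \tag{20}
$$

By (8), $\|W_\infty\|=O(a)$ on $[1/4,1]$.

For $x\in[y_1,1]$ we have $y_{n+1}\le g^nx\le y_n$, so $q(g^nx)\simeq cy_n^\gamma$. Equations (7), (8) and (14) then give

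$$
\int_{y_1}^1Pw_n\simeq a\kappa\,|E'(\kappa n)|,\qquad \sup_Jw_n\le Cn^{-2-1/\gamma}e^{-\kappa n/2}. \tag{21}
$$

The operator $T_\delta$ has leading eigenvalue 1, and $T_\delta1\ge e^\delta(1-W_\infty)$. Therefore $\delta=O(a)=o(\kappa)$. Write

$$
T_\delta1=1-W_\infty+V,\qquad V=\sum_n(e^{\delta n}-1)w_n. \tag{22}
$$

By (8) and (21), $\|V\|=O(\delta)$ on $J$, so (12) applies. Integrating (22) against $\mu$ gives $\mu(V)=\mu(W_\infty)\sim a/\nu$. On the other hand, dominated convergence and (7) give

$$
\frac{\mu(V)}{\delta}\to\sum_nn\,\mu_*(w_n^*)=\sum_{n\ge0}\mu_*(W_n^*)=\frac1\nu .
$$

Thus $\delta\sim a$, which is the first formula in (4).

Normalize $h_B$ by $\mu(h_B)=1$. Then $h_B-1=\sum_{k\ge0}T_\delta^k(V-W_\infty)$ on $J$, and RPF gives

$$
h_B=1+O(a)\quad\text{on }J. \tag{23}
$$

It follows that $m_1\to1/\nu$. By (12), (21) and $\delta=o(\kappa)$,

$$
m_2\sim\frac{a\kappa}{\nu}\sum_nn^2|E'(\kappa n)|\sim\frac{2a}{\nu\kappa^2}\Phi(0).
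$$

The last step is an integration by parts for $\gamma>1$. For $\gamma=1$ it follows from $|E'(t)|\sim2t^{-3}$ at small $t$. Equation (10) now gives the second formula in (4).

*The jump of $\hat D$.* For $\gamma=1$ the jump is smaller than either coefficient, so we compare the two densities directly.

The bound $V=O(\delta/\kappa)=O(\xi)$ holds on all of $[0,1]$. For the terms with $n\le1/\kappa$, use $\sum w_n\le1$. For the others, use $w_n\le q(y_n)\le C\kappa e^{-\gamma\kappa n}$. Equations (22), (23) and $h_B=T_\delta h_B$ therefore give $h_B=1-W_\infty+O(\xi)$ on $[0,1]$. We multiply by $P$ and normalize. Since $2K'\le P$ and $\int_0^12K'=O(\xi)$, the result is

$$
P^B=[1+O(\xi)]\,P^A-2K', \tag{24}
$$

with an error uniform in $x$.

Let $Y=S_\tau-\bar\Delta^A\tau$. By Result 1 and $D_0=2u^2\xi/\kappa$,

$$
\int P^AY^2=O\big(\kappa^{-2}\xi\ln(1/\kappa)\big)=o(\kappa^{-2}). \tag{25}
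$$

Now start a particle from the probability density $K'/K(1)$. It begins with exactly $n$ steps to the left when $x\in(y_{n+1},y_n]$. Since $K\circ g=\lambda K$, this has probability $(1-\lambda)\lambda^n$. Given $n$, the point $f^nx$ has density $K'/[(1-\lambda)K(1)]$ on $(y_1,1]$. By (20) and the bound on $W_\infty$, this density is at most $CP^A$. In the decomposition

$$
Y(x)=-2\hat\nu\,n+Y(f^nx),
$$

the first term has mean square asymptotic to $2u^2/\kappa^2$. The second is negligible by (25). Thus $\int2K'Y^2\sim2D_0/\kappa$. Equations (24) and (25) give

$$
\int P^BY^2=\int P^AY^2-\frac{2D_0}{\kappa}[1+o(1)].
$$

It remains to change the drift and the lifetime from their $A$ values to their $B$ values. By (24), $\bar\Delta^B-\bar\Delta^A=O(\xi)$. This alters $Y$ by $O(\xi/\kappa)$ in $L^2(P^B)$. By (25) and the Cauchy–Schwarz inequality, it alters the second moment by $o(\xi/\kappa^2)=o(D_0/\kappa)$. The two mean lifetimes are asymptotic to $1/\kappa$ and have ratio $1+O(\xi)$, while $\xi\hat D^A=o(D_0)$. Hence $\hat D^B-\hat D^A\sim-D_0$, which completes the proof of Result 2.

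*Finite times.* Fix $\kappa$ and an interior $\phi$. Constants may now depend on both. Let $b\to0$ and $t\to\infty$ with $t=O(\ln(1/b))$.

Split the flip probability into a *spontaneous* part $b$ and the remainder $d\,q_*$. Let $Q_s^0$ be $Q_s$ with $q$ replaced by $d\,q_*$ and $p$ unchanged. Decomposing (6) at the last spontaneous flip gives $Z_t=Z_t^0+Z_t^1$, where

$$
Z_t^0(s)=\int P\,(Q_s^0)^{t-1}\psi_s,
$$

$$
Z_t^1(s)=be^s\sum_{j=0}^{t-2}\mathbb E\Big[e^{sN_{t-2-j}}\big((Q_s^0)^j\psi_s\big)(1-gX_{t-2-j})\Big].
$$

Both are polynomials in $e^s$ with nonnegative coefficients. They represent the conditional law of $N_t$ as a mixture of two laws.

After conjugation by $x^\gamma$, the maps and the logarithms of the weights of $Q_s^0$ differ from those in (19) by $O(b)$. The maps contract, so orbits with the same starting point and the same flips stay $O(b)$ apart. Products of $j$ weights therefore differ by a factor $e^{O(bj)}$. The functions $P$ and $x^{-\gamma}\psi_s$ also change by $O(b)$. Summing over paths, the coefficients of $Z_t^0$ differ from those of the critical $Z_t$ by $O(bt\rho^t)$ in total. Since $bt^3\to0$, the first component has weight asymptotic to $B_0\rho^t$. In it, $S_t$ has mean $(u_B-1)t+O(1)$ and variance $2D^Bt+O(1)$.

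The same comparison gives $(Q_0^0)^kx^\gamma=O(\rho^k)$ for $k\le t$. A spontaneous flip occurs by time $k$ with probability at most $bk$. Therefore

$$
\mathbb EX_k^\gamma\le bk+C\rho^k,\qquad \mathbb EI_k\le C(bk+\rho^k).
$$

Minkowski's inequality gives $\mathbb EN_k^2=O(1)$ for $k\le t$. For each fixed $j$, $X_{t-2-j}\to0$ in probability. Furthermore, $(Q_s^0)^j\psi_s$ and its first two $s$-derivatives at $s=0$ are $O((1+j)^2\rho^j)$. Dominated convergence yields

$$
Z_t^1(0)\sim bA_1,\qquad A_1=\sum_{j\ge0}(Q_0^j\psi_0)(1)\Big|_{d=1}\in(0,\infty),
$$

and the same bounds give $(Z_t^1)''(0)=O(b)$. In the second component, $S_t$ thus has mean $-t+O(1)$ and variance $O(1)$.

The normalized weights of the two components are asymptotic to $\alpha_t$ and $1-\alpha_t$, with $A_0=A_1/B_0$. Their means differ by $u_Bt+O(1)$. The formula for the variance of a mixture gives (5), which proves Result 3.

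*The parabolic map.* For $q_*(x)=x$, the branches and the weights of $\mathcal L$, $Q_s$ and $\lambda^{-1}\tilde Q_s$ are polynomials in $x$, $d$ and $\lambda$. Near any admissible parameter value, the branches map a small complex neighborhood of $[0,1]$ into a compact subset of itself. On bounded holomorphic functions in this neighborhood, the operators are compact and depend analytically on the parameters.

This space contains the constants and embeds in the Lipschitz functions, so its leading eigenvalues are the simple ones supplied by RPF. The sum in (17) equals

$$
\tilde\lambda^{-1}\int\mathcal L_\Delta(1-\mathcal L)^{-1}\mathcal L_\Delta\tilde P,\qquad \mathcal L_\Delta\phi=\mathcal L[(\Delta-\bar\Delta)\phi].
$$

The inverse exists because $\mathcal L^n\phi=O(\lambda^n)$ on $[0,1]$, which bounds all eigenvalues by $\lambda$ in modulus. Hence $D-\hat D$ is analytic in $d$ near every point of $[0,1)$. Likewise, $\hat D^B-\hat D^A$ is analytic in $\lambda\in(0,1)$.

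As $d\to1$, the difference $D-\hat D$ tends to $-\hat D^A\ne0$. It therefore has finitely many zeros.

At $d=1$, Eq. (19) reads

$$
\lambda^{-1}\tilde Q_0k(x)=(1-x/2)(1-gx)\,[k(gx)+k(1-gx)].
$$

This operator is analytic also at $\lambda=0$. There it has rank one, with eigenvalue $3/2$ and eigenfunction $1-x/2$. So as $\lambda\to0$, $P^B$ converges in $C^1$ to a multiple of $x(1-x)(2-x)$. The left and right branches then carry masses in the ratio $2:1$, and $\bar\Delta^B\to-1/3$. For $P^A=2(1-x)$ we have $\bar\Delta^A\to-1$.

Equation (17) gives $\hat D=(1-\bar\Delta^2)/2+O(\lambda)$ for both densities. The jump therefore tends to $4/9$ as $R\to\infty$. By (4), it tends to $-1$ as $R\to1$. Continuity gives a zero, and analyticity together with these two limits permits only finitely many. This proves Result 4.

## IV. Discussion

Near the borderline, a narrow window does not bring the two diffusion coefficients together. For $\beta\ll a$, Eq. (2) gives $D\sim u^2\beta/a^2$, while $\hat D$ is independent of $\beta$ to leading order. Together with (3), this shows that every number in $[0,\infty]$ is a limit of $D/\hat D$ along some path on which the window closes. Similarly, the two critical measures merge as $\kappa\to0$, as noted in [6], but by (4) the jumps do not disappear.

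The term responsible for the peak is $u^2a\beta/(a+\beta)^3$. This is the diffusion coefficient of a particle whose velocity switches from $u-1$ to $-1$ at rate $a$, and back at rate $\beta$. Such two-state expressions are known for closed maps with metastable components [15] and at discontinuous phase transitions [16]. Here the two states are chaotic motion and residence at the fixed point, and the slow switching results from conditioning on survival. The switching time $1/a$ is much longer than the lifetime $1/\kappa$. This explains why only the rare long-lived trajectories show the peak, and $\hat D$ does not.

Result 3 describes what is seen at finite times. Put $t_*=\ln(1/b)/(\kappa_B-\kappa)$. Then $D_t\to D^B$ when $t/t_*$ tends to a limit below 1, and $D_t\to0$ when it tends to a finite limit above 1. For $t=t_*+O(1)$, the survivors form two packets with different velocities, and $D_t$ is of order $\ln(1/b)$. The jump thus forms through a divergent overshoot.

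Our proofs use one dimension and the concavity of $g$. Whether a similar peak occurs in the two-dimensional Hamiltonian systems proposed for study in [2] is not settled here.
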